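# A short proof of the $H^p$ corona theorem on convex domains of finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Alexandre's theorem that the $H^p$ corona problem with two generators is solvable, for all $1<p<\infty$, on smoothly bounded convex domains of finite type. We differentiate Wolff's $\bar\partial$-equation $n+1$ times along the holomorphic Euler field, solve the new equation by Hörmander's theorem, and integrate back along rays. Finite type enters only through a doubling inequality that follows from Taylor's formula.

## 1. Introduction

**Theorem** (Alexandre [1]). *Let $D\subset\mathbb C^n$ be a bounded convex domain of finite type with smooth boundary, and let $1<p<\infty$. Let $f_1,f_2\in H^\infty(D)$ satisfy $|f_1|^2+|f_2|^2\ge\delta^2>0$. Then every $h\in H^p(D)$ can be written as $h=f_1h_1+f_2h_2$ with $h_1,h_2\in H^p(D)$.*

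### Known results

The theorem was proved for the ball by Amar [2] and for strictly pseudoconvex domains by Andersson and Carlsson [4]. On classes of weakly pseudoconvex domains, the case $p=2$ is due to Andersson [3] and to Chen and Xing [6]. Xing [17] recently obtained the range $0<p\le2$, with any finite number of generators, on every bounded $C^2$ pseudoconvex domain. The same paper shows that this fails in general for $p>2$.

The only proof of the full theorem that I know is that of [1]. It rests on four substantial tools:

- interpolation between $H^1$ and $BMOA$, which uses estimates for the Szegő projection and $H^1$–$BMOA$ duality;
- nonisotropic estimates for Carleson measures and positive currents;
- a Poincaré lemma with Carleson estimates, built from the Bergman metric;
- a Berndtsson–Andersson integral operator for $\bar\partial$ with Carleson estimates.

### What is new

The contribution of this paper is the proof. It treats all $p\in(1,\infty)$ at once and uses none of these four tools and no earlier corona theorem. The geometry it needs is derived from the definition of finite type. It rests on two observations.

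1. A local average of a Muckenhoupt weight, multiplied by $\operatorname{dist}(\cdot,bD)^{2n+1}$, is comparable to $e^{-\psi}$ with $\psi$ plurisubharmonic (Lemma 3).
2. The right side of Wolff's equation is a combination of $\overline{\partial f_1}$ and $\overline{\partial f_2}$, and remains so under holomorphic differentiation (Lemma 4). Taking $n+1$ derivatives produces exactly the power of the distance required in 1, so Hörmander's theorem applies.

Several ingredients are borrowed. The duality argument is Wolff's (see [9, Ch. VIII]), and the Laplacian computation in Lemma 7 is in the style of Uchiyama's lemma. The reduction to weighted $L^2$ estimates by Rubio de Francia's method [13] was used for the corona problem in the ball by Cascante, Fàbrega and Ortega [5]. Putting the generators into the weight goes back to Skoda [14], and a single holomorphic derivative of the equation is also used in [17]. Our balls are a coordinate-free version of McNeal's polydiscs [11]. Products of supporting affine functions, as in Lemma 2, are a familiar device on convex domains; compare [12].

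### Notation

We assume $0\in D$ and $\delta\le|f|\le1$, where $f=(f_1,f_2)$. Constants in $\lesssim$ and $\approx$ depend only on $D,p,\delta$ and on the weight constant $[w]$ defined below.

Let $\rho$ be the Minkowski functional of $D$. It is convex, Lipschitz, positively homogeneous and smooth away from $0$, and $D=\{\rho<1\}$. Put $r=1-\rho$, so that $r\approx\operatorname{dist}(\cdot,bD)$ on $D$. In polar coordinates $z=t\xi$, $\xi\in bD$, we have $r=1-t$ and $dV=t^{2n-1}dt\,d\nu(\xi)$, where $\nu$ is comparable to surface measure $\sigma$.

A function on $\mathbb C^n$ is *conical* if it is constant on open rays from $0$. We identify functions on $bD$ with conical functions. We write $\|\cdot\|_p$ for the norm of $L^p(bD)$, and for a weight $w$ we put
$$\|y\|_w^2=\int_D|y|^2\,r\,w\,dV .$$
The space $H^p$ does not depend on the defining function [15, Ch. I], so we may take $\|h\|_{H^p}=\sup_{0<\tau<1}\|h(\tau\,\cdot)\|_p$.

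### Results quoted

Besides textbook facts, we use three classical theorems.

**(A) Hörmander's theorem** [10, 8]. Let $\psi$ be plurisubharmonic and $\psi_0$ smooth and strictly plurisubharmonic on $D$. Let $\beta=\sum\beta_l\,d\bar z_l$ be smooth and $\bar\partial$-closed. Then $\bar\partial U=\beta$ has a solution with
$$\int_D|U|^2e^{-\psi-\psi_0}dV\le\int_D|\beta|_{\psi_0}^2e^{-\psi-\psi_0}dV,$$
provided the right side is finite. Here $|\beta|_{\psi_0}=\sup\{|\sum\beta_l\bar X_l|:\sum\partial_k\bar\partial_l\psi_0\,X_k\bar X_l\le1\}$.

**(B) The maximal theorem** [16, Ch. I]. Suppose Lebesgue measure is doubling for the balls $B$ of a continuous quasi-distance on $\mathbb C^n$. Then $\mathcal My(z)=\sup_{B\ni z}|B|^{-1}\int_B|y|\,dV$ is bounded on $L^p(\mathbb C^n)$ for $1<p<\infty$.

**(C) The area theorem for harmonic functions** [15, Ch. I], [7]. Fix $\kappa>1$ and let $\Gamma(\xi)=\{z\in D:|z-\xi|<\kappa\operatorname{dist}(z,bD)\}$. Let $Y$ be the Euclidean Poisson integral of $y\in L^p(bD)$, $1<p<\infty$. Then the functions
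$$\sup_{\Gamma(\xi)}|Y|\qquad\text{and}\qquad\Big(\int_{\Gamma(\xi)}|\nabla Y|^2r^{2-2n}dV\Big)^{1/2}$$
have $L^p(bD)$ norms at most $C(D,p,\kappa)\|y\|_p$.

## 2. Balls and weights

For $z,v\in\mathbb C^n$ put
$$\mu(z,v)=\max_{|\lambda|\le1}\rho(z+\lambda v)-\rho(z)=\max_{|\lambda|\le1}|\rho(z+\lambda v)-\rho(z)|,$$
where $\lambda$ is complex. The two expressions agree because $\rho(z)-\rho(z+\lambda v)\le\rho(z-\lambda v)-\rho(z)$. The function $\mu(z,\cdot)$ is convex and invariant under $v\mapsto e^{i\theta}v$. Also $\mu(z,v)\lesssim|v|$, and $\mu(tz,tv)=t\mu(z,v)$ for $t>0$. Define
$$d(z,\zeta)=\mu(z,\zeta-z),\qquad B(z,\varepsilon)=\{\zeta:d(z,\zeta)<\varepsilon\}.$$

**Lemma 1.** *For $v\ne0$ we have $0<\mu(z,2v)\lesssim\mu(z,v)$. Moreover $d(\zeta,\zeta')\lesssim d(z,\zeta)+d(z,\zeta')$, so $d$ is a quasi-distance on $\mathbb C^n$.*

*Proof.* The first claim is clear for $z=0$, so by homogeneity let $z\in bD$. Finite type bounds the order of contact of complex lines with $bD$ by some integer $M$. Thus, for $|e|=1$,
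$$\rho(z+\lambda e)-1=\sum_{1\le j+k\le M}c_{jk}\lambda^j\bar\lambda^k+O(|\lambda|^{M+1}),\qquad\sum|c_{jk}|\approx1,$$
uniformly in $(z,e)$ by compactness. All norms on polynomials of degree at most $M$ are equivalent. Hence, for a small fixed $s_0$,
$$\mu(z,se)\approx\sum|c_{jk}|s^{j+k}\qquad(0<s\le s_0).$$
For $s\ge s_0$, convexity and the Lipschitz bound give $\mu(z,se)\approx s$. The first claim follows.

For the second, convexity gives
$$\begin{aligned}d(z+v,z+v')&\le\max_{|\lambda|\le1}\mu\big(z,(1-\lambda)v+\lambda v'\big)+\mu(z,v)\\&\le\tfrac12\mu(z,4v)+\tfrac12\mu(z,2v')+\mu(z,v),\end{aligned}$$
and we apply the first claim. ∎

This is the only use of finite type.

The ball $B(z,\varepsilon)$ is convex, is circled about $z$, and contains a Euclidean ball about $z$ of radius $\approx\varepsilon$. On it, $|\rho-\rho(z)|<\varepsilon$. Convexity of $\mu(z,\cdot)$ gives
$$|B(z,t\varepsilon)|\le t^{2n}|B(z,\varepsilon)|\qquad(t\ge1).\tag{1}$$

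By Lemma 1 we can fix $\eta\in(0,\frac12)$ such that, for $z\in D$, the inequality $\mu(z,v)<\eta r(z)$ implies $\mu(z,10v/\delta)<r(z)$. Put
$$B_z=B(z,\eta r(z))\subset D,\qquad\langle y\rangle(z)=\frac1{|B_z|}\int_{B_z}|y|\,dV .$$
On $B_z$ we have $r\approx r(z)$. If $z+v\in B_z$, the disc $\{z+\lambda v:|\lambda|\le10/\delta\}$ lies in $D$, and Schwarz's lemma gives $|f_i(z+v)-f_i(z)|\le\delta/5$. Since $\max_i|f_i(z)|\ge\delta/\sqrt2$,
$$\text{one of }|f_1|,\ |f_2|\text{ is at least }\delta/2\text{ throughout }B_z.\tag{2}$$

If $g$ is holomorphic on $B_z$, then
$$|g(z)|+r(z)|\nabla g(z)|\lesssim\langle g\rangle(z).\tag{3}$$
Indeed, let $Q=\frac12(B_z-z)$. For $\zeta\in z+Q$, the value $g(\zeta)$ is the mean of $g$ over $\zeta+Q\subset B_z$. So $|g|\le4^n\langle g\rangle(z)$ on $z+Q$, and Cauchy's estimate gives (3).

**Lemma 2.** *There is an integer $N$ with the following property. For each $a\in D$ there is a holomorphic polynomial $P_a$ with $P_a(a)=2^n$ such that, for $z\in D$,*
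$$|P_a(z)|\ge1,\qquad d(a,z)\lesssim|P_a(z)|^Nr(a).$$

*Proof.* Let $K$ be the set of complex linear forms $\ell$ with $\operatorname{Re}\ell(z-a)\le1$ for all $z\in D$. It is a compact neighbourhood of $0$, and by convexity these inequalities define $\overline D$. Choose $\ell_1,\dots,\ell_n\in K$ maximizing $|\det(\ell_1,\dots,\ell_n)|$. By Cramer's rule, each $\ell\in K$ equals $\sum c_j\ell_j$ with $|c_j|\le1$. Put
$$P_a(z)=\prod_{j=1}^n\big(2-\ell_j(z-a)\big).$$
For $z\in D$ each factor has modulus at least $1$, so $|\ell_j(z-a)|\le3|P_a(z)|$. Thus $v=(z-a)/(3n|P_a(z)|)$ satisfies $|\ell(v)|\le1$ for all $\ell\in K$. Hence $a+\lambda v\in\overline D$ for $|\lambda|\le1$, that is, $\mu(a,v)\le r(a)$. Now iterate the doubling inequality of Lemma 1. ∎

Write $w_B$ for the mean of $w$ over $B$. An *$A_2$ weight* is a function $w>0$ on $\mathbb C^n$ with
$$[w]=\sup_B\,w_B\,(w^{-1})_B<\infty,$$
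the supremum being over all balls $B(z,\varepsilon)$. For balls $B'\subset B$ we then have
$$\frac{|B'|}{|B|}\,w_{B'}\le w_B\lesssim\frac{|B|}{|B'|}\,w_{B'}.\tag{4}$$
The left inequality is trivial. The right one follows by applying the left one to $w^{-1}$ and using $w_{B'}(w^{-1})_{B'}\ge1$.

**Lemma 3.** *Let $w$ be an $A_2$ weight and $W=\langle w\rangle$. Then:*

*(i) $\|\langle y\rangle\|_w\lesssim\|y\|_W$ and $\|\langle y\rangle\|_W\lesssim\|y\|_w$ for all measurable $y$;*

*(ii) $r^{2n+1}W\approx e^{-\psi}$ for some plurisubharmonic function $\psi$ on $D$.*

*Proof.* (i) Put $B^*_\zeta=B(\zeta,Cr(\zeta))$ with $C$ large. If $\zeta\in B_z$, then Lemma 1 and (1) give $z\in B^*_\zeta$ and $|B^*_\zeta|\lesssim|B_z|$. Also $w_{B_\zeta^*}\lesssim W(\zeta)$ by (4). So Fubini's theorem gives, for $Y\ge0$,
$$\int_D\langle Y\rangle\,rw\,dV\lesssim\int_DY\,rW\,dV,\qquad\int_D\langle Y\rangle\,r\,dV\lesssim\int_DY\,r\,dV .$$
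Combine the first inequality with $\langle y\rangle^2\le\langle y^2\rangle$. Combine the second with $\langle y\rangle^2W\le\langle y^2w\rangle\langle w^{-1}\rangle W\lesssim\langle y^2w\rangle$.

(ii) Let $a,z\in D$ and $\varepsilon=r(a)+d(a,z)$, so that $r(z)\le\varepsilon$. By Lemma 1, a ball $B=B(a,C\varepsilon)$ contains $B_a\cup B_z$ and lies in $B(z,C'\varepsilon)$. By (4) and (1),
$$W(z)\lesssim\frac{|B|}{|B_z|}\frac{|B|}{|B_a|}\,W(a)\lesssim\Big(\frac{\varepsilon}{r(z)}\Big)^{2n}\Big(\frac{\varepsilon}{r(a)}\Big)^{2n}W(a).$$
Put $\Omega=r^{2n+1}W$ and $N'=(4n+1)N$. By Lemma 2,
$$\Omega(z)\lesssim\Big(\frac{\varepsilon}{r(a)}\Big)^{4n+1}\Omega(a)\lesssim|P_a(z)|^{N'}\Omega(a).$$
So the holomorphic functions $g_a=P_a^{-N'}/\Omega(a)$ satisfy $|g_a|\lesssim1/\Omega$ on $D$, and $|g_a(a)|\approx1/\Omega(a)$. Therefore $\psi=\log\sup_a|g_a|$ satisfies $e^{-\psi}\approx\Omega$.

By (4), applied with a fixed ball containing $D$, the function $1/\Omega$ is locally bounded. The family $(g_a)$ is thus locally bounded and hence locally equicontinuous. So $\psi$ is continuous and plurisubharmonic. ∎

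## 3. A weighted estimate for Wolff's equation

Until the last step of Section 4, we assume that $f_1,f_2,h$ belong to $\mathcal O(\overline D)$, the space of functions holomorphic near $\overline D$, and that $\|h\|_p=1$. Put
$$\gamma_i=\frac{\bar f_i}{|f|^2},\qquad\omega=\frac{\bar f_1\,\overline{\partial f_2}-\bar f_2\,\overline{\partial f_1}}{|f|^4}.$$
Then $\bar\partial\gamma_1=-f_2\omega$, $\bar\partial\gamma_2=f_1\omega$ and $\bar\partial\omega=0$. Wolff's equation is
$$\bar\partial u=h\omega=\sum_{i=1}^2h\chi_i(f)\,\overline{\partial f_i}\quad\text{on }D,\tag{5}$$
where $\chi_1,\chi_2\in C^\infty(\mathbb C^2)$ depend only on $\delta$. For any solution $u$, the functions
$$h_1=h\gamma_1+f_2u,\qquad h_2=h\gamma_2-f_1u\tag{6}$$
are holomorphic and satisfy $f_1h_1+f_2h_2=h$. Fix one smooth solution $u_0$ of $\bar\partial u_0=h\omega$ on a convex neighbourhood of $\overline D$. We need no estimate for $u_0$.

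For a smooth, possibly vector-valued, function $Y$ on $D$, put
$$m_Y=|Y|+\sum_{j=1}^{n+2}r^{j-1}|\nabla^jY| .$$
Let $F=(h,hf_1,hf_2)$ and $m=m_F$. Then $\|F\|_p\le\sqrt2$, and $m\lesssim\langle m\rangle$ by (3).

**Lemma 4.** *Let $1\le j\le n+2$, and let $T=\sum_{|\alpha|\le j}c_\alpha(z)\,\partial_z^\alpha$ have holomorphic polynomial coefficients. Let $\chi\in C^\infty(\mathbb C^2)$, and let $u$ solve (5). With constants depending also on $T$ and $\chi$,*
$$|T(h\chi(f))|\lesssim r^{1-j}m,\tag{7}$$
$$\bar\partial(Tu)=\sum_iT(h\chi_i(f))\,\overline{\partial f_i},\qquad|\bar\partial(Tu)|\lesssim r^{-j}m,\tag{8}$$
$$|\bar\partial u|\lesssim|\nabla F|,\qquad|\Delta u|\lesssim|\nabla F|\,|\nabla f|.\tag{9}$$

*Proof.* We have $h\,\partial_lf_i=\partial_l(hf_i)-f_i\,\partial_lh$. This gives the first bound in (9). With the chain rule it also gives
$$\partial_l(h\chi(f))=\tilde\chi(f)\cdot\partial_lF\tag{10}$$
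for a smooth map $\tilde\chi:\mathbb C^2\to\mathbb C^3$. Differentiating (10) and using Cauchy's estimates $|\partial^\alpha f|\lesssim r^{-|\alpha|}$, we obtain (7).

The operator $T$ commutes with $\bar\partial$ and with multiplication by antiholomorphic functions. This proves the identity in (8), and the bound there follows from (7). Finally, that identity with $T=\partial_l$, together with (10), bounds $\Delta u=4\sum_l\bar\partial_l\partial_lu$. ∎

Let $R=\sum z_l\partial_l$. On each ray, $R+\bar R$ acts as $t\,d/dt$. The next lemma is a form of Hardy's inequality.

**Lemma 5.** *If $w\ge0$ is conical, $y\in C^1(D)$, $j\ge0$ and $c\ge n+1$, then*
$$\|r^jy\|_w\le\|r^{j+1}(R+\bar R+c)y\|_w .$$

*Proof.* Fix $\xi\in bD$ and $\tau<1$. Put $Y(t)=y(t\xi)$ and $Z=tY'+cY$. The derivative of $|Y|^2(\tau-t)^{2j+2}t^{2n}$ is
$$2\Big((\tau-t)\operatorname{Re}(\bar YZ)-\big[(c-n)(\tau-t)+(j+1)t\big]|Y|^2\Big)(\tau-t)^{2j+1}t^{2n-1}.$$
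Its integral over $[0,\tau]$ vanishes, and the square bracket is at least $\tau$. By Cauchy–Schwarz,
$$\tau^2\int_0^\tau|Y|^2(\tau-t)^{2j+1}t^{2n-1}dt\le\int_0^\tau|Z|^2(\tau-t)^{2j+3}t^{2n-1}dt .$$
Let $\tau\uparrow1$ and integrate against $w\,d\nu$. ∎

**Proposition 6.** *For every conical $A_2$ weight $w$ there is $u\in u_0+\mathcal O(\overline D)$ with*
$$\|u\|_w+\|\nabla u\|_w\lesssim\|m\|_w .$$

*Proof.* Let $W=\langle w\rangle$ and $T=(R+n+1)^{n+1}$.

*Step 1: solve the differentiated equation.* Apply (A) with $\beta=\bar\partial(Tu_0)$, with $\psi$ from Lemma 3(ii), and with the bounded function $\psi_0=|z|^2+|f|^2$. By definition $|\overline{\partial f_i}|_{\psi_0}\le1$, so (7) and (8) give $|\beta|_{\psi_0}\lesssim r^{-n}m$. We obtain $U$ with $\bar\partial U=\bar\partial(Tu_0)$ and
$$\|r^nU\|_W\lesssim\|m\|_W\lesssim\|m\|_w .\tag{11}$$
The last inequality follows from $m\lesssim\langle m\rangle$ and Lemma 3(i).

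The operator $R+n+1$ is invertible on $\mathcal O(D)$, with inverse $g\mapsto\int_0^1g(tz)\,t^n\,dt$. Hence the holomorphic function $U-Tu_0$ equals $Tg$ for some $g\in\mathcal O(D)$. Then $u=u_0+g$ solves (5), and $Tu=U$.

*Step 2: return from $W$ to $w$.* Fix $z\in D$. By (2) and (6), on $B_z$ we can write
$$u=\frac{h_1}{f_2}-\frac{h\gamma_1}{f_2}\qquad\text{or}\qquad u=-\frac{h_2}{f_1}+\frac{h\gamma_2}{f_1},$$
with denominator at least $\delta/2$ in modulus. So $u-h\chi(f)$ is holomorphic on $B_z$, where $\chi$ is one of two fixed smooth functions.

Put $E=T(h\chi(f))$. Then $U-E$ is holomorphic on $B_z$, and $|E|+r|\partial E|\lesssim r^{-n}m$ by (7). Applying (3) to $U-E$, and using $r\le1$, we get
$$r^{n+1}(|U|+|\partial U|)\lesssim\langle r^nU\rangle+\langle m\rangle\quad\text{on }D.$$
By Lemma 3(i) and (11),
$$\|r^{n+1}U\|_w+\|r^{n+1}\partial U\|_w\lesssim\|m\|_w .\tag{12}$$

*Step 3: integrate back.* Applying Lemma 5 $n+1$ times gives
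$$\|y\|_w\le\|r^{n+1}(R+c)^{n+1}y\|_w+\sum_{j=0}^n\|r^{j+1}\bar R(R+c)^jy\|_w .$$
Take $(y,c)=(u,n+1)$, and then $(y,c)=(\partial_lu,n+2)$. Since $\partial_lR=(R+1)\partial_l$, the function $(R+c)^{n+1}y$ equals $U$ in the first case and $\partial_lU$ in the second. So (12) controls the first term on the right.

In both cases $(R+c)^jy$ is obtained from $u$ by an operator of order at most $j+1$ as in Lemma 4. So (8) gives $r^{j+1}|\bar R(R+c)^jy|\lesssim m$. Also $|\bar\partial u|\lesssim m$ by (9). This proves the estimate for $u=u_0+g$.

It remains to replace $g$ by $g(\tau\,\cdot)\in\mathcal O(\overline D)$ with $\tau$ close to $1$. Since $w$ is conical and $r(z)\le r(\tau z)$, we have $\|y(\tau\,\cdot)\|_w\le\tau^{-n}\|y\|_w$. By density of $C(\overline D)$, it follows that $\|y(\tau\,\cdot)-y\|_w\to0$ as $\tau\uparrow1$ whenever $\|y\|_w<\infty$. This applies to $g=u-u_0$ and to $\nabla g$, because $w$ is integrable on $D$. ∎

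## 4. Proof of the theorem

Let $1/p+1/q=1$. If $Y$ is the Poisson integral of $y$, put
$$SY(\xi)=\Big(\int_0^1m_Y(t\xi)^2(1-t)\,dt\Big)^{1/2}.$$
By interior estimates, $m_Y(t\xi)^2$ is at most a constant times the mean of $|Y|^2+|\nabla Y|^2$ over the Euclidean ball of radius $\frac12\operatorname{dist}(t\xi,bD)$ about $t\xi$. These balls lie in $\Gamma(\xi)$ for a fixed large $\kappa$. Fubini's theorem gives $SY(\xi)^2\lesssim\int_{\Gamma(\xi)}(|Y|^2+|\nabla Y|^2)r^{2-2n}dV$. Since $\int_{\Gamma(\xi)}r^{2-2n}dV\lesssim1$, (C) yields
$$\|SY\|_p\lesssim\|y\|_p,\qquad\|SY\|_q\lesssim\|y\|_q .\tag{13}$$

Let $G>0$ be the first Dirichlet eigenfunction of $D$, so that $-\Delta G=\lambda_1G$ with $\lambda_1>0$. By Hopf's lemma, $G\approx r$, and $d\sigma'=|\nabla G|\,d\sigma$ is comparable to $d\sigma$. Green's formula reads
$$\int_{bD}X\,d\sigma'=\int_D(\Delta X+\lambda_1X)\,G\,dV,\qquad X\in C^2(\overline D).\tag{14}$$

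**Lemma 7.** *Let $u\in C^\infty(\overline D)$ solve (5). Let $\|\phi\|_q\le1$, and let $\Phi$ be the Poisson integral of $\phi$. Then*
$$\Big|\int_{bD}u\phi\,d\sigma'\Big|\lesssim1+\int_D(|u|+|\nabla u|)\,m_\Phi\,r\,dV .$$

*Proof.* By (13), both sides are continuous in $\phi\in L^q$, so we may assume that $\phi$ is smooth. Apply (14) to $X=u\Phi$, for which $\Delta X=\Phi\Delta u+2\nabla u\cdot\nabla\Phi$. In view of (9), it suffices to prove
$$\int_D|\nabla F|\,|\nabla f|\,|\Phi|\,G\,dV\lesssim1 .\tag{15}$$

Let $s=\min(p,q)>1$. Let $H>0$ be the harmonic function with
$$H^s=(1+|F|^2)^{p/2}+(1+|\phi|^2)^{q/2}\quad\text{on }bD.$$
The functions $|F|^{p/s}$ and $|\Phi|^{q/s}$ are subharmonic, so $|F|\le H^{s/p}$ and $|\Phi|\le H^{s/q}$ on $D$.

Let $(Y,b)$ be either $(F,\,s-2s/p)$ or $(f,\,s)$. In both cases $Y$ is harmonic and $|Y|^2H^b\le H^s$. Hence
$$\begin{aligned}\Delta(|Y|^2H^b)&\ge2|\nabla Y|^2H^b-4|b|\,|Y|\,|\nabla Y|\,H^{b-1}|\nabla H|+b(b-1)|Y|^2H^{b-2}|\nabla H|^2\\&\ge|\nabla Y|^2H^b-CH^{s-2}|\nabla H|^2 .\end{aligned}$$
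Since $\Delta H^s=s(s-1)H^{s-2}|\nabla H|^2$, the positive function $X=|Y|^2H^b+C'H^s$ satisfies $\Delta X\ge|\nabla Y|^2H^b$ for a suitable $C'$. By (14),
$$\int_D|\nabla Y|^2H^b\,G\,dV\lesssim\int_{bD}H^s\,d\sigma\lesssim1 .$$
The two cases and Cauchy–Schwarz give $\int_D|\nabla F|\,|\nabla f|\,H^{s/q}\,G\,dV\lesssim1$, which implies (15). ∎

We now complete the proof in three steps.

**Choice of the weight.** By Lemma 1 and (1), theorem (B) applies to the balls $B(z,\varepsilon)$. Dilations map balls to balls, so $\mathcal M$ preserves conical functions.

On conical functions $y$, the operator $\mathcal M$ is bounded for the norm $\|y\|_p\approx\|y\|_{L^p(D)}$. Indeed, a ball of radius $\varepsilon$ that meets $D$ lies in $(1+2\varepsilon)D$. Balls with $\varepsilon\le1$ are therefore handled by (B), applied to $y\mathbf 1_{3D}$. Balls with $\varepsilon>1$ have volume $\gtrsim\varepsilon^{2n}$, so the mean of $|y|$ over them is $\lesssim\|y\|_{L^1(D)}$. The same holds for $q$. Let $C_0$ bound both operator norms.

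Fix $\phi$ with $\|\phi\|_q\le1$, and let $\Phi$ be its Poisson integral. Following Rubio de Francia, define the conical functions
$$a=\sum_{j\ge0}\frac{\mathcal M^j(1+SF)}{(2C_0)^j},\qquad b=\sum_{j\ge0}\frac{\mathcal M^j(1+S\Phi)}{(2C_0)^j},\qquad w=\frac ba .$$
Then $a\ge SF$ and $b\ge S\Phi$, and (13) gives $\|a\|_p+\|b\|_q\lesssim1$. Moreover $\mathcal Ma\le2C_0a$ and $\mathcal Mb\le2C_0b$. So on every ball $B$ we have $a\gtrsim a_B$ and $b\gtrsim b_B$, whence $w_B\lesssim b_B/a_B$ and $(w^{-1})_B\lesssim a_B/b_B$. Thus $[w]$ is bounded by a constant depending only on $D$ and $p$. In polar coordinates,
$$\|m\|_w^2+\|m_\Phi\|_{1/w}^2\lesssim\int_{bD}\big(a^2w+b^2w^{-1}\big)\,d\sigma=2\int_{bD}ab\,d\sigma\lesssim1 .$$

**Duality.** Suppose in addition that $\int_{bD}g\phi\,d\sigma'=0$ for all $g\in\mathcal O(\overline D)$. Let $u$ be given by Proposition 6 for this $w$. By Lemma 7 and Cauchy–Schwarz,
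$$\Big|\int_{bD}u_0\phi\,d\sigma'\Big|=\Big|\int_{bD}u\phi\,d\sigma'\Big|\lesssim1+\|m\|_w\,\|m_\Phi\|_{1/w}\lesssim1 .$$
The bound is independent of $\phi$. By the Hahn–Banach theorem, the distance in $L^p(bD)$ from $u_0$ to $\mathcal O(\overline D)$ is $\lesssim1$. So some $u\in u_0+\mathcal O(\overline D)$ has $\|u\|_p\lesssim1$. The functions (6) then satisfy $f_1h_1+f_2h_2=h$, and the maximal estimate in (C) gives
$$\|h_i\|_{H^p}\lesssim\|h_i\|_p\le C(D,p,\delta)\,\|h\|_p .$$

**General data.** Let $f$ and $h$ be as in the theorem. For $0<\tau<1$, the functions $f(\tau\,\cdot)$ and $h(\tau\,\cdot)$ are holomorphic near $\overline D$. They satisfy $\delta\le|f(\tau\,\cdot)|\le1$ and $\|h(\tau\,\cdot)\|_p\le\|h\|_{H^p}$. We obtain solutions $h_1^\tau,h_2^\tau$ for these data with $\|h_i^\tau\|_{H^p}\lesssim\|h\|_{H^p}$.

By Montel's theorem they converge locally uniformly, along some sequence $\tau\uparrow1$, to holomorphic functions $h_1,h_2$. The limits satisfy $f_1h_1+f_2h_2=h$ and $\|h_i\|_{H^p}\lesssim\|h\|_{H^p}$. This proves the theorem. ∎
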